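\documentclass[a4paper,11pt]{article}
\usepackage{jcappub}
\usepackage{amsmath,amssymb}

\title{Constraints on extended gravity models through gravitational wave amplification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We derive the equation for the amplitude of a short gravitational wave in fourth order gravity nonminimally coupled to a scalar field, on an arbitrary background and with masses that may depend on the environment. Along each ray it is a one-dimensional Schr\"odinger equation. Matter mixes the graviton with the massive spin-2 mode, and the scalar masses drop out. The amplitude of the massive mode can therefore be computed instead of assumed. We show that the mixing never attenuates the signal, whatever the profile of the spin-2 mass $m_Y$. For a wide class of profiles the observed strain is $h_{\rm GR}-\tau\,\partial_t h_{\rm GR}$, with an explicit error bound, where $\tau$ is the matter column weighted by $m_Y^{-2}$. Propagation thus bounds $m_Y$ from below, and not from above as previously inferred. Published amplitude measurements translate into the estimate $m_Y\gtrsim10^{-23}$\,eV in the intergalactic medium. This applies to screened models, in which laboratory, Solar System and binary tests leave that mass unconstrained.}

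\begin{document}
\maketitle

\section{Introduction}

Gravitational waves from compact binaries cross cosmological distances before they are detected, so a very small departure from General Relativity (GR) can accumulate into a measurable one. The absence of dispersion \cite{Will} now limits the graviton mass to $1.92\times10^{-23}$\,eV \cite{GWTC4}. The gamma rays that followed GW170817 fix the speed of the waves to a few parts in $10^{15}$ \cite{GW170817,GRB}.

Extended theories of gravity are natural targets for such tests, since curvature-squared terms introduce massive modes \cite{Stelle}. Lambiase, Sakellariadou and Stabile \cite{LSS} considered the class $f(R,R_{\alpha\beta}R^{\alpha\beta},\phi)$. Around Minkowski space it contains the graviton, a spin-2 mode of mass $m_Y$, and two scalars of masses $m_\pm$. Assuming that the massive modes have amplitudes comparable to that of the graviton, they applied the dispersion limit to each of them and obtained $m_Y,m_\pm<5.83\times10^{-23}$\,eV. They pointed out that this conflicts with Solar System tests for the Starobinsky model. They also suggested that screening might keep the modes light on astrophysical scales while hiding them locally.

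Later work has bounded the masses from below. The emission of the massive modes and their interference with the graviton were studied on flat space in Ref.~\cite{Alves}. For equal masses, the chirp of GW170817 requires $m>4.6\times10^{-12}$\,eV \cite{LMPR}. Solar System bounds are given in Ref.~\cite{ZhuLi}, and torsion balances reach the meV scale \cite{Lee}. Each of these results concerns the masses at the source or near the Earth. If the masses depend on the environment, none of them constrains the values in between.

Those values have to be probed by propagation. In fourth order gravity the tensor equation is known on homogeneous cosmologies \cite{Clunan,Deruelle}, and de Rham and Tolley obtained the low-frequency speed of the graviton \cite{dRT}. A low-frequency speed need not hold in the detector band \cite{dRM}. Related questions have been studied in ghost-free massive gravity and bigravity, where one finds oscillations between two spin-2 modes \cite{Max,Cembranos}, environment-dependent masses \cite{DMU} and screened propagation \cite{Perkins}. Geometric optics on general backgrounds \cite{Isaacson} has been developed for Horndeski \cite{Dalang} and Chern--Simons \cite{Kobayashi} gravity. We are not aware of a propagation law for the models of Ref.~\cite{LSS} that covers inhomogeneous matter and variable masses.

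Here we derive this law and solve it. The background curvature cannot be neglected in the problem. The phase $m_Y^2/(2EH)$ that a massive wave of energy $E$ accumulates over a Hubble distance is of order one when $m_Y^2\sim EH$, and we find that the mixing induced by cosmic matter becomes of order one at the same point. Including it removes the assumption on the amplitudes and reverses the direction of the constraint.

The paper is organized as follows. Section~\ref{STFOG} derives the propagation equation. Section~\ref{amplitudes} determines the amplitudes of the massless and massive modes at the end of the ray. Section~\ref{constraints} compares them with observations, and Section~\ref{models} applies the results to specific models. We conclude in Section~\ref{conclusions}.

\section{Scalar Tensor Fourth Order Gravity}\label{STFOG}

We use the action and conventions of Ref.~\cite{LSS},
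\begin{equation}\label{action}
\mathcal S=\int d^4x\sqrt{-g}\,\Bigl[f(R,Y,\phi)+\omega(\phi)\phi_{;\alpha}\phi^{;\alpha}+\mathcal X\mathcal L_{\rm m}\Bigr],
\end{equation}
with $Y=R_{\alpha\beta}R^{\alpha\beta}$, $\mathcal X=8\pi G$ and $c=\hbar=1$. The signature is $(+---)$, ${R^\alpha}_{\beta\mu\nu}=\Gamma^\alpha_{\beta\nu,\mu}+\dots$ and $R_{\mu\nu}={R^\sigma}_{\mu\sigma\nu}$. Subscripts on $f$ and $\omega$ denote partial derivatives. Define
\begin{equation}\label{QJ}
Q_{\mu\nu}=f_YR_{\mu\nu},\qquad
J_\nu=\nabla_\alpha {Q^\alpha}_\nu={R^\alpha}_\nu\nabla_\alpha f_Y+\tfrac12f_Y\nabla_\nu R ,
\end{equation}
where the last step uses the Bianchi identity. After commuting covariant derivatives, the field equations are
\begin{align}
&f_RR_{\mu\nu}-\nabla_\mu\nabla_\nu f_R+\Box Q_{\mu\nu}-2\nabla_{(\mu}J_{\nu)}+2R_{\mu\alpha\nu\beta}Q^{\alpha\beta}+\omega\,\phi_{;\mu}\phi_{;\nu}\nonumber\\
&\qquad\qquad+g_{\mu\nu}\Bigl[\Box f_R+\nabla^\alpha J_\alpha-\tfrac12\bigl(f+\omega\,\phi_{;\alpha}\phi^{;\alpha}\bigr)\Bigr]=\mathcal XT_{\mu\nu},\label{FE}\\
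&2\omega\Box\phi+\omega_\phi\,\phi_{;\alpha}\phi^{;\alpha}-f_\phi=0.\label{FEphi}
\end{align}
We take $f_R,f_Y>0$ and define the spin-2 mass at each point of the background by
\begin{equation}
m_Y^2=f_R/f_Y .
\end{equation}

Consider any solution that varies on a scale $L$ and has curvature at most of order $L^{-2}$. We perturb it with a wave of energy $E$, set $L=1$, and expand in $\epsilon=1/(EL)$. The masses compete with the background when their squares are of order $E/L$. We therefore adopt the following counting.
\begin{itemize}
\item A term of $f$ with $n\ge1$ powers of the curvature has a coefficient $O(\epsilon^{n-1})$. Thus $f_R=O(1)$, $f_Y,f_{RR}=O(\epsilon)$, $f_{RY}=O(\epsilon^2)$ and $f_{YY}=O(\epsilon^3)$.
\item Derivatives with respect to $\phi$ do not change these orders, except that $f_{\phi\phi}$ may be $O(1/\epsilon)$.
\item The induced $\delta T_{\mu\nu}$ is of the order of the metric perturbation, as it is for perfect fluids and collisionless matter.
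\end{itemize}

In the harmonic gauge, a tensor wave of unit amplitude has the form
\begin{equation}\label{ansatz}
h_{\mu\nu}=\bigl[\mathcal A_{\mu\nu}+O(\epsilon)\bigr]e^{i\theta},\qquad
k_\mu k^\mu=0,\qquad k^\nu\mathcal A_{\mu\nu}=0,\qquad{\mathcal A^\mu}_\mu=0,
\end{equation}
with $k_\mu=\nabla_\mu\theta=O(1/\epsilon)$. The rays $dx^\mu/d\lambda=k^\mu$ are null geodesics, which we assume to be free of caustics. A dot denotes $d/d\lambda$. We write $R_{kk}=R_{\mu\nu}k^\mu k^\nu$ and
\begin{equation}
D=k^\alpha\nabla_\alpha+\tfrac12\nabla_\alpha k^\alpha ,
\end{equation}
so that $\Box(Xe^{i\theta})=(2iDX+\Box X)e^{i\theta}$. Omitting the factor $e^{i\theta}$, we have
\begin{align}
\delta\Gamma^\alpha_{\mu\nu}&=\tfrac i2\bigl(k_\mu{\mathcal A^\alpha}_\nu+k_\nu{\mathcal A^\alpha}_\mu-k^\alpha\mathcal A_{\mu\nu}\bigr)+O(1),\label{dGamma}\\
\delta R_{\mu\alpha\nu\beta}&=\tfrac12\bigl(k_\alpha k_\beta\mathcal A_{\mu\nu}+k_\mu k_\nu\mathcal A_{\alpha\beta}-k_\alpha k_\nu\mathcal A_{\mu\beta}-k_\mu k_\beta\mathcal A_{\alpha\nu}\bigr)+O(1/\epsilon),\label{dRiem}\\
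\delta R_{\mu\nu}&=-iD\mathcal A_{\mu\nu}+O(1).
\end{align}
The tensor $D\mathcal A_{\mu\nu}$ is again traceless and orthogonal to $k$. Hence $\delta R=O(1)$, while $\delta Y=O(1/\epsilon)$.

In the linearization of Eq.~\eqref{FEphi}, an operator of order $1/\epsilon$ acts on $\delta\phi$ and the source is $O(1)$. The induced scalar perturbation is therefore $\delta\phi=O(\epsilon)$. It follows that
\begin{equation}
\delta f_R=O(\epsilon),\qquad\delta f_Y=O(\epsilon^2),\qquad\delta Q_{\mu\nu}=-if_YD\mathcal A_{\mu\nu}+O(\epsilon).
\end{equation}
By Eq.~\eqref{QJ}, $\delta J_\nu=O(1)$, and its leading part $-i(D{\mathcal A^\alpha}_\nu)\nabla_\alpha f_Y+\frac i2f_Yk_\nu\delta R$ is orthogonal to $k$.

Let $\simeq$ denote equality up to terms of order one and up to tensors $k_{(\mu}w_{\nu)}$ with $k^\nu w_\nu=0$. The first five terms of Eq.~\eqref{FE} vary as
\begin{align}
\delta(f_RR_{\mu\nu})&\simeq-if_RD\mathcal A_{\mu\nu},\\
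-\delta(\nabla_\mu\nabla_\nu f_R)&\simeq\delta\Gamma^\alpha_{\mu\nu}\nabla_\alpha f_R+k_\mu k_\nu\delta f_R\simeq-\tfrac i2\dot f_R\,\mathcal A_{\mu\nu},\\
\delta(\Box Q_{\mu\nu})&\simeq2iD\,\delta Q_{\mu\nu}\simeq2D(f_YD\mathcal A_{\mu\nu}),\label{boxQ}\\
\delta(\nabla_{(\mu}J_{\nu)})&\simeq ik_{(\mu}\delta J_{\nu)}\simeq0,\\
2\delta(R_{\mu\alpha\nu\beta}Q^{\alpha\beta})&\simeq2Q^{\alpha\beta}\delta R_{\mu\alpha\nu\beta}\simeq f_YR_{kk}\,\mathcal A_{\mu\nu}.
\end{align}
In Eq.~\eqref{boxQ}, the variation of the operator $\Box$ could contribute at order $1/\epsilon$ only through $k^\beta\delta\Gamma^\alpha_{\beta\mu}Q_{\alpha\nu}$, whose leading part vanishes by Eqs.~\eqref{ansatz} and \eqref{dGamma}. The variations of all remaining terms of Eq.~\eqref{FE} are $O(1)$. For $\nabla^\alpha J_\alpha$ this follows from the orthogonality just noted.

Every term of order $1/\epsilon$ is thus traceless and orthogonal to $k$, so the form \eqref{ansatz} is preserved along the ray. The terms $k_{(\mu}w_{\nu)}$ drive only the components of $\mathcal A_{\mu\nu}$ of that same form. These cancel in the tidal field \eqref{dRiem}, so the wave keeps the two polarizations of GR.

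To isolate the two helicities, let $e^\mu$ be a parallel-transported complex null vector orthogonal to $k$. We write $e^\mu e^\nu\mathcal A_{\mu\nu}=\mathcal A_0A$, where $\mathcal A_0$ obeys the GR transport law $D\mathcal A_0=0$. Contraction with $e^\mu e^\nu$ removes all terms $k_{(\mu}w_{\nu)}$ and gives, for either helicity,
\begin{equation}\label{transport}
2\frac{d}{d\lambda}\bigl(f_Y\dot A\bigr)-i\Bigl(f_R\dot A+\frac12\dot f_RA\Bigr)+f_YR_{kk}\,A=0 .
\end{equation}
This is the propagation equation at leading order in $\epsilon$. The scalar masses $m_\pm$ do not appear in it. The discarded terms are of relative order $\epsilon$ or $(m_YL)^{-2}$, so the equation also applies on either side of the crossover $m_Y^2\sim E/L$, as long as $1/L\ll m_Y\ll E$.

Equation~\eqref{transport} can be put in a familiar form. With $d\sigma=m_Y^2\,d\lambda/4$ and $A=e^{i\sigma}\psi$, the imaginary coefficients cancel and we obtain
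\begin{equation}
(f_R\psi')'+f_R\Bigl(1+\frac{8R_{kk}}{m_Y^4}\Bigr)\psi=0,
\end{equation}
where a prime denotes $d/d\sigma$. Setting $\psi=\chi/\sqrt{f_R}$ then gives
\begin{equation}\label{schr}
\chi''+(1+q)\chi=0,\qquad q=\frac{8R_{kk}}{m_Y^4}-\frac{(\sqrt{f_R})''}{\sqrt{f_R}} .
\end{equation}
For $q=0$ the solution $e^{-i\sigma}$ is the graviton. The solution $e^{i\sigma}$ is the massive mode, with the usual dispersive phase $2\sigma=\int m_Y^2\,d\lambda/2$. The potential $q$ mixes the two.

There are two independent checks. First, in a uniform medium with constant $f_R$, the wave vector $p_\mu=k_\mu+\nabla_\mu\arg A$ satisfies
\begin{equation}\label{dispersion}
p_\mu p^\mu=\frac{m_Y^2}{2}\left(1\mp\sqrt{1+\frac{8R_{kk}}{m_Y^4}}\right).
\end{equation}
In vacuum this gives the spin-2 spectrum $0$, $m_Y^2$ of Refs.~\cite{Stelle,LSS}. In cosmology $R_{kk}=-2\dot HE^2$, with $\dot H$ the cosmic time derivative of the Hubble rate. For small $q$ the upper sign then gives the squared speed $1+4\dot H/m_Y^2$, in agreement with Ref.~\cite{dRT}.

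Second, in Einstein--Weyl gravity with scale factor $a$ and conformal time $\eta$, a tensor mode of comoving wave number $\kappa$ obeys \cite{Clunan,Deruelle}
\begin{equation}
\partial_\eta(a^2\partial_\eta h)+a^2\kappa^2h+m_Y^{-2}(\partial_\eta^2+\kappa^2)^2h=0 .
\end{equation}
Inserting $h=(A/a)e^{i\kappa\eta}$, with $A/a$ slowly varying and $d\lambda=a^2d\eta/\kappa$, we get $2\ddot A-im_Y^2\dot A-2(\ddot a/a)A=0$. The focusing equation $\ddot a/a=-R_{kk}/2$ turns this into Eq.~\eqref{transport}.

\section{Amplitudes of the massless and massive modes}\label{amplitudes}

The local bounds quoted in the Introduction require $m_Y>E$, for $E$ in the band of ground-based detectors, near the Earth and near a source such as GW170817. We call a region with $m_Y>E$ screened, and we place the source and the detector in such regions. The mass may be much smaller along the stretch between them.

The short-wave expansion fails for the massive mode at the edge of a screened region, but there the mixing by matter is negligible. On flat space with $f_R=1$, a tensor wave normally incident on an arbitrary wall $f_Y(z)$ obeys exactly
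\begin{equation}
\Box\,(h+f_Y\Box h)=0 .
\end{equation}
The massless combination $h+f_Y\Box h$ therefore crosses the wall freely. The massive combination $f_Y\Box h$ obeys a Klein--Gordon equation with mass $m_Y(z)$ and is reflected.

We thus have a scattering problem for Eq.~\eqref{schr}, with $q$ real, integrable and zero outside the stretch. The source emits a pure graviton, so
\begin{equation}\label{bc}
\chi=e^{-i\sigma}\quad\text{before the stretch},\qquad
\chi=c_0e^{-i\sigma}+c_Ye^{i\sigma}\quad\text{after it}.
\end{equation}
The coefficient $c_Y$ is the amplitude of the massive mode, which does not enter the detector's screened region. The observed signal is the GR one multiplied by $c_0$, if $f_R$ takes the same value at both ends. We estimate $c_0$ and $c_Y$ with the standard Jost solutions of one-dimensional scattering theory \cite{Deift}.

Since $q$ is real, the Wronskian of $\chi$ and $\bar\chi$ is constant. Evaluating it on both sides gives
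\begin{equation}\label{gain}
|c_0|^2=1+|c_Y|^2 .
\end{equation}
For every mass profile and every matter distribution, the production of the massive mode amplifies the signal. The reason is that this mode carries negative energy. In ghost-free bigravity the corresponding conversion weakens the signal \cite{Max}.

Let us choose an origin for $\sigma$ and define
\begin{equation}
T=\frac12\int q\,d\sigma,\qquad T_1=\frac12\int|q|\,d\sigma,\qquad B=\int|\sigma|\,|q|\,d\sigma .
\end{equation}
Write $\chi=e^{-i\sigma}u$, and let $\chi_+=e^{i\sigma}v$ be the solution with $v=1$ after the stretch. Then
\begin{align}
u(\sigma)&=1-\int_{-\infty}^\sigma\frac{e^{2i(\sigma-s)}-1}{2i}\,qu\,ds,&
u'(\sigma)&=-\int_{-\infty}^\sigma e^{2i(\sigma-s)}qu\,ds,\label{volu}\\
v(\sigma)&=1-\int_\sigma^\infty\frac{e^{2i(s-\sigma)}-1}{2i}\,qv\,ds,&
v'(\sigma)&=\int_\sigma^\infty e^{2i(s-\sigma)}qv\,ds.\label{volv}
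\end{align}
The kernels in the equations for $u$ and $v$ are bounded by $\min(1,|\sigma-s|)$.

Using the bound $1$ and iterating, we find $|u(\sigma)|\le\exp\int_{-\infty}^\sigma|q|\,ds$. Equation~\eqref{volu} also gives $c_0=1-\frac i2\int qu\,ds$ and $c_Y=\frac i2\int e^{-2is}qu\,ds$. Hence, for every profile,
\begin{equation}\label{upper}
|c_0-1|,\ |c_Y|\ \le\ \tfrac12\bigl(e^{2T_1}-1\bigr).
\end{equation}

To treat large $T_1$, we use each Jost solution only on its own half-line. Let $B_\pm$ be the contributions to $B$ from $\pm\sigma>0$. For $s\le\sigma\le0$ the kernel is bounded by $|s|$, so iteration gives $|u(\sigma)-1|\le e^{B_-}-1$. Similarly, $|v(\sigma)-1|\le e^{B_+}-1$ for $\sigma\ge0$. With $s_-=\min(s,0)$ and $s_+=\max(s,0)$, we therefore have
\begin{equation}\label{uv}
|u(s_-)v(s_+)-1|\le e^B-1,\qquad|u(s_-)v(s_+)|\le e^B,
\end{equation}
and the same bounds hold with $\bar v$ in place of $v$.

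By Eq.~\eqref{bc}, $\chi\chi_+'-\chi'\chi_+=2ic_0$ and $\chi\bar\chi_+'-\chi'\bar\chi_+=-2ic_Y$. Evaluating these Wronskians at $\sigma=0$, with $u'$ and $v'$ from Eqs.~\eqref{volu} and \eqref{volv}, gives the exact formulae
\begin{align}
c_0&=u(0)v(0)-\frac i2\int e^{2i|s|}\,u(s_-)v(s_+)\,q(s)\,ds,\\
c_Y&=\frac i2\int e^{-2is}\,u(s_-)\bar v(s_+)\,q(s)\,ds .
\end{align}
By Eq.~\eqref{uv}, the factor multiplying $q$ in each integrand differs from $1$ by at most $2|s|e^B+e^B-1$. Consequently,
\begin{align}
|c_0-(1-iT)|&\le(e^B-1)(1+T_1)+Be^B,\label{c0}\\
|c_Y-iT|&\le(e^B-1)\,T_1+Be^B.\label{cY}
\end{align}
These inequalities hold for any size of $T$, so they are not a weak-mixing approximation.

From now on we suppose that the scalar field is weakly coupled to matter, so that it changes $f_Y$ but has a negligible effect on $f_R=1$ and on $R_{kk}$. Let $E$ be the energy at the detector, $z$ the redshift, and $\ell=E\lambda$ the affine distance. For matter with density $\rho$ and pressure $P$, with $\rho+P\ge0$, we have
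\begin{equation}
R_{kk}=E^2\mathcal R,\qquad\mathcal R=8\pi G(\rho+P)(1+z)^2\ge0 .
\end{equation}
Since $q\,d\sigma=2R_{kk}\,d\lambda/m_Y^2$, it follows that
\begin{equation}\label{tau}
T=T_1=E\tau,\qquad\tau=\int\frac{\mathcal R}{m_Y^2}\,d\ell .
\end{equation}

It remains to bound $B$. Let $\ell_0$ correspond to $\sigma=0$. Let $K$ be the supremum of $m_Y^2(\ell')/m_Y^2(\ell)$ over all $\ell$ in the stretch and all $\ell'$ between $\ell_0$ and $\ell$. We have $K=1$ whenever the mass does not decrease from $\ell_0$ towards either end, however steeply it grows and by whatever factor. Then
\begin{equation}\label{Bbound}
B=\frac12\int d\ell\,\frac{\mathcal R(\ell)}{m_Y^2(\ell)}\left|\int_{\ell_0}^{\ell}m_Y^2(\ell')\,d\ell'\right|
\le\frac K2\Lambda\Sigma,\qquad\Sigma=\int\mathcal R\,d\ell ,
\end{equation}
where $\Lambda$ is the affine length of the stretch. This bound does not depend on the frequency, on the overall size of the mass, or on how the matter is distributed along the ray. For a nearby source at distance $d$, $\Lambda\Sigma$ is of order $(H_0d)^2$.

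For $K\Lambda\Sigma\ll1$, Eqs.~\eqref{c0} and \eqref{cY} give $c_0\approx1-iE\tau$ and $c_Y\approx iE\tau$. In the time domain,
\begin{equation}\label{main}
h_{\rm obs}(t)\approx h_{\rm GR}(t)-\tau\,\partial_th_{\rm GR}(t).
\end{equation}
The whole mass profile enters through the single time $\tau$. Combining Eqs.~\eqref{gain} and \eqref{cY}, we also obtain, for $B<\ln2$,
\begin{equation}\label{bound}
E\tau\le\frac{\sqrt{|c_0|^2-1}+Be^B}{2-e^B}.
\end{equation}
Any upper limit on the gain $|c_0|$ is therefore a lower limit on the mass.

Some restriction on $B$ is necessary. The reflectionless potentials $q=2\gamma^2\,{\rm sech}^2\gamma\sigma$ have $B=4\ln2$ and $|c_0|=1$, while $T=2\gamma$ is arbitrary.

If the ray crosses further screened regions, it is divided into $N$ stretches and the massive wave is removed after each of them. The coefficients $c_0$ then multiply. By Eq.~\eqref{gain}, no stretch can undo the gain of another. When each stretch has small $B$,
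\begin{equation}\label{N}
|c_0|^2\approx\prod_{j=1}^N(1+E^2\tau_j^2)\ge1+\frac{E^2\tau^2}{N},\qquad\tau=\sum_j\tau_j ,
\end{equation}
by the Cauchy--Schwarz inequality. The mass limits below are then weakened by at most a factor $N^{1/4}$.

\section{Experimental constraints}\label{constraints}

Let us first identify what the usual propagation tests say about these models. The dispersion limit applies when the detected wave carries the phase $2\sigma$. Here the detected wave is the massless one, and by Eq.~\eqref{upper} it approaches the GR wave when $E\tau\to0$. Arbitrarily large masses are therefore compatible with the data, and no upper bound on $m_Y$ follows. For small $B$ the ratio of amplitudes is
\begin{equation}
\left|\frac{c_Y}{c_0}\right|\approx\frac{E\tau}{\sqrt{1+E^2\tau^2}} .
\end{equation}
The two amplitudes are comparable, as assumed in Ref.~\cite{LSS}, only when the signal is strongly distorted.

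The arrival time is not a useful test either. For $E\tau\ll1$, Eq.~\eqref{main} is a delay by $\tau$, as the low-frequency speed predicts. In general, however, the group delay of $1-iE\tau$ is $\tau/(1+E^2\tau^2)\le1/(2E)$. This is less than a millisecond at $100$\,Hz for any mass, far below the $1.7$\,s between GW170817 and its gamma rays \cite{GRB}. The information is in the amplitude.

We define an effective intergalactic mass $\bar m_Y$ by $\tau=\bar\Sigma(z)/\bar m_Y^2$, where
\begin{equation}
\bar\Sigma(z)=3\Omega_mH_0\,I(z),\qquad I(z)=\int_0^z\frac{(1+z')^3\,dz'}{\sqrt{\Omega_m(1+z')^3+1-\Omega_m}}
\end{equation}
is the column of the mean cosmic density. If a fraction $x$ of this column lies in unscreened regions of uniform mass $m_Y$, then $m_Y=\sqrt x\,\bar m_Y$. With $H_0=67.4$\,km\,s$^{-1}$Mpc$^{-1}$ and $\Omega_m=0.315$,
\begin{equation}\label{taunum}
\tau=8.9\,{\rm ms}\times I(z)\left(\frac{10^{-23}\,{\rm eV}}{\bar m_Y}\right)^2 .
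\end{equation}
The two limits that follow assume a single stretch. They are estimates obtained from published measurements, and we have not reanalysed the strain data.

The first uses the distance to GW170817. The gravitational wave value is $40^{+8}_{-14}$\,Mpc \cite{GW170817}, and that of the host galaxy is $40.7\pm1.4\pm1.9$\,Mpc \cite{Cantiello}. A gain makes the source appear closer, so the gain averaged over the band cannot exceed about $1.8$. We conservatively take $70$\,Hz as the effective frequency. Equation~\eqref{bound} then gives $\tau\lesssim3.5$\,ms, and with $I\approx0.0092$,
\begin{equation}\label{lim1}
\bar m_Y\gtrsim1.5\times10^{-24}\,{\rm eV}.
\end{equation}
For this event $\Lambda\Sigma/2\approx4\times10^{-5}$, so the limit holds for irregular profiles with $K$ up to about $10^3$.

The second uses the frequency dependence of the gain. Zhu et al.\ \cite{Zhu} searched GWTC-3 for the amplitude factor
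\begin{equation}
\exp\left\{\frac{E^2}{2M^2}\bigl[(1+z)^2-1\bigr]\right\}.
\end{equation}
Combining 81 of the 88 events they analysed, they found $M>1.4\times10^{-12}$\,eV at 90\% credibility. For $E\tau\lesssim1$ our gain has the same form, $|c_0|\approx\exp(E^2\tau^2/2)$. Matching the two at redshift $z$ gives
\begin{equation}
\tau\lesssim\tau_{\max}(z)=0.47\,{\rm ms}\times\sqrt{(1+z)^2-1}.
\end{equation}
Larger values of $\tau$ do not restore the GR shape, because the slope $d\ln|c_0|/d\ln E\approx E^2\tau^2/(1+E^2\tau^2)$ increases with $\tau$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$z$&$I(z)$&$\Lambda\bar\Sigma/2$&$\tau_{\max}$ (ms)&lower limit on $\bar m_Y$ (eV)\\
\hline\hline
0.01&0.010&$5\times10^{-5}$&0.067&$1.2\times10^{-23}$\\
0.05&0.053&$1\times10^{-3}$&0.15&$1.8\times10^{-23}$\\
0.1&0.113&$5\times10^{-3}$&0.22&$2.2\times10^{-23}$\\
0.2&0.254&$2\times10^{-2}$&0.31&$2.7\times10^{-23}$\\
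\hline
\end{tabular}
\caption{Translation of the amplitude test of Ref.~\cite{Zhu}, according to the redshift at which the two models are matched. The third column, multiplied by $K$, bounds the error parameter $B$.}
\label{tab:limits}
\end{table}

Table~\ref{tab:limits} lists the resulting limits, for $K$ of order one. The two models depend differently on redshift, so the translation depends on which events dominate the combined result. The limit grows with $z$, and $z\approx0.01$ is the redshift of the nearest event. We therefore adopt the weakest value,
\begin{equation}\label{lim2}
\bar m_Y\gtrsim10^{-23}\,{\rm eV},\qquad\text{that is,}\qquad\bar m_Y^{-2}\lesssim4\times10^{32}\,{\rm m}^2 .
\end{equation}
For comparison, extrapolating the low-frequency speed to GW170817 and requiring $\tau<1.7$\,s would give only $7\times10^{-26}$\,eV, in a regime where that speed is no longer valid.

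\section{Scalar tensor fourth order gravity models}\label{models}

We now apply these results to the four classes considered in Ref.~\cite{LSS}.

\begin{itemize}
\item Case A: $f(R)$. Here $f_Y=0$, and Eq.~\eqref{transport} gives $A\propto f_R^{-1/2}$ at all frequencies. The tensor signal is independent of the scalar mass. For the Starobinsky model $f=R-R^2/R_0$, propagation does not imply $R_0<5.3\times10^{-31}\,{\rm m}^{-2}$, and there is no conflict with Solar System tests.

\item Case B: $f(R,Y)$. For $f=R-R^2/R_0+Y/R_{ic}$, the mass $m_Y=\sqrt{R_{ic}}$ is the same everywhere, so the local bounds apply along the whole ray. With $m_Y>4.6\times10^{-12}$\,eV, Eq.~\eqref{taunum} gives $\tau<10^{-25}$\,s for $z\le0.5$. There is no observable propagation effect, and no upper limit on $R_{ic}$ or $R_0$.

\item Case C: $f(R,\phi)+\omega(\phi)\phi_{;\alpha}\phi^{;\alpha}$. Again $A\propto f_R^{-1/2}$, the known scalar-tensor result \cite{Dalang}. The tensor signal depends only on the values of $f_R$ at the two ends, and it constrains neither $m_+$ nor $m_-$.

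\item Case D: $f(R,Y,\phi)+\omega(\phi)\phi_{;\alpha}\phi^{;\alpha}$. If $f_{Y\phi}\ne0$, the spin-2 mass can be screened, and Eq.~\eqref{lim2} becomes
\begin{equation}
\frac1{\bar\Sigma}\int f_Y\,\mathcal R\,d\ell\lesssim4\times10^{32}\,{\rm m}^2 .
\end{equation}
As an example, take $f_Y=b_0+b_1\phi^2$, with $\phi$ a symmetron \cite{symmetron} that vanishes in galaxies and equals $\phi_0$ outside them. The accompanying variation of $f_R$ can be made very small independently of $b_1$. Laboratory, Solar System and binary tests constrain only $b_0$, whereas propagation gives $x\,b_1\phi_0^2\lesssim4\times10^{32}\,{\rm m}^2$.
\end{itemize}

\section{Conclusions}\label{conclusions}

We have obtained the propagation law \eqref{transport} of short tensor waves in scalar tensor fourth order gravity, on arbitrary backgrounds and with variable masses. It fixes the amplitude of the massive spin-2 mode generated along the ray, and it shows that the scalar masses do not affect the tensor signal. Mixing by matter never reduces the amplitude. For a wide class of screened profiles the signal takes the one-parameter form \eqref{main}, with the error bounds \eqref{c0}, \eqref{cY} and \eqref{Bbound}.

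The upper limits of Ref.~\cite{LSS} are therefore replaced by a lower limit on $m_Y$ alone. If $m_Y$ is constant, this limit is far weaker than the local ones and adds nothing to them. If $m_Y$ is screened, the local limits do not reach the intergalactic value, and Eqs.~\eqref{lim1} and \eqref{lim2} are, to our knowledge, the first gravitational wave limits on it. They disfavour the range below about $10^{-23}$\,eV, but they do not close the whole window $m_Y<5.83\times10^{-23}$\,eV.

We have treated the massive spin-2 mode classically and have not examined the long-term stability of the backgrounds. The numerical limits are translations of existing measurements. A direct fit of the factor $1-iE\tau(z)$ to the current catalogues would use the predicted phase and redshift dependence as well as the amplitude. Since $\tau$ grows faster than linearly with redshift, distant events should improve the limit.

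\end{document}
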